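\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{method}{Method}
\newtheorem{example}{Example}

\newcommand{\mix}{\mathcal{R}}
\newcommand{\BM}{B_{\mathrm{MES}}}
\newcommand{\VB}{\textsc{Value-Based}}
\newcommand{\ES}{\textsc{Equal-Split}}
\newcommand{\MESVB}{\mathrm{MES}^{\mathrm{VB}}}
\newcommand{\MESES}{\mathrm{MES}^{\mathrm{ES}}}
\newcommand{\aVB}{\alpha^{\mathrm{VB}}}
\newcommand{\aES}{\alpha^{\mathrm{ES}}}

\title{A Short Proof of Proportionality for\\ Mixed Voting Rules in Participatory Budgeting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
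In Participatory Budgeting (PB), a \emph{mixed voting rule} lets several rules spend the budget one after another. Baychkov, Brill, and Utke adapted the \emph{Method of Equal Shares (MES)} to this setting by charging voters for the projects that earlier rules have chosen. Their main theorem says that, with \emph{Value-Based} charges, the outcome satisfies EJR+ up to any project for a budget determined by the smallest voter endowment. We give a short, self-contained proof of this theorem. It applies one observation twice, and it needs neither the case distinction, nor the averaging argument, nor the second run of the pre-allocation method in the original proof. The same argument covers arbitrary voter budgets and, for Strong EJR+, arbitrary additive satisfaction functions. We also show by example that the cap on the charges cannot be dropped.
\end{abstract}

\section{Introduction}

In Participatory Budgeting (PB), the residents of a city vote on which projects should be paid for from a limited public budget. The \emph{Greedy} rule funds the most popular projects, and can leave large minorities with nothing. The \emph{Method of Equal Shares (MES)} protects such groups by handing each voter a part of the budget to spend on projects she likes. \citet{BBU26} proposed to combine rules of this kind into \emph{mixed voting rules}, in which each rule extends the selection of the previous one.

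When MES comes late in such a sequence, it inherits projects that may serve some voters much better than others. The \VB{} method of \citet{BBU26} charges voters for the inherited projects they approve, subject to a cap, and then gives the remaining money to those who were charged least. Their main theorem guarantees proportional representation as if the whole budget were $n$ times the smallest \emph{endowment}, where $n$ is the number of voters and a voter's endowment is her charges plus her new money. The guarantee holds however the inherited projects were chosen.

\paragraph{Our Contribution}
We give a simpler proof of this theorem, at full strength and directly from the definitions (Section~\ref{sec:proportionality}). Suppose that $s$ voters are underrepresented and all approve an unselected project~$p$. We observe that each of them keeps her share of the cost of $p$ as long as she pays at most $1/s$ per unit of satisfaction. Summed over the group, this observation shows that the cap is at most $1/s$ per unit. Applied round by round, it then shows that MES never stops.

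The proof does not depend on how the remaining money is divided. It therefore yields a bound in terms of individual endowments, and it carries over to voters who value the same project differently (Section~\ref{sec:extensions}). We also give an instance in which uncapped charges destroy the guarantee (Proposition~\ref{prop:equal_split}); it contradicts a secondary claim of \citet{BBU26}. The proofs of the extension to general satisfaction functions and of this negative result are in Appendix~\ref{app:proofs}. The main proof uses neither.

\paragraph{Related Work}
MES is due to \citet{PeSk20} and was extended to PB by \citet{PPS21}. The axiom EJR+ \citep{BrPe23} strengthens Extended Justified Representation \citep{ABC17}, and \citet{Skow26} strengthened it further to Strong EJR+. Proofs that MES satisfies such axioms bound what a group pays per unit of satisfaction while it can still afford an unselected project. The last paragraph of our proof is this standard argument, in the inductive form used by \citet[Theorem~3]{Skow26}.

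The only earlier proof of the main theorem that we know is that of \citet[Section~5]{BBU26}. It distinguishes two cases according to the popularity of $p$. The first case repeats their analysis of MES with equal budgets: an averaging argument produces an overpriced purchase, and the earliest such purchase gives a contradiction. The second case runs the pre-allocation method again on a subset of the inherited projects, compares the two runs using the optimality of the rebalancing step, and combines four inequalities. We keep their idea of comparing the cost of $p$ with the money not spent on projects at least as popular as $p$. What is new is that this comparison can be made within the original run, from the same observation that drives the analysis of MES. The second case then reduces to the single inequality~\eqref{eq:fits} below, and the case distinction disappears.

\section{Preliminaries}\label{sec:preliminaries}

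We follow the notation of \citet{BBU26}. There are voters $N=\{1,\dots,n\}$, a finite set $P$ of projects, and a budget $B>0$. Project $p$ costs $c(p)>0$, and a set $Q\subseteq P$ costs $c(Q)=\sum_{p\in Q}c(p)$. Voter~$i$ approves the projects in $A_i\subseteq P$, and her satisfaction with $Q$ is $c(A_i\cap Q)$. The set $N_p=\{i\in N: p\in A_i\}$ of \emph{supporters} of $p$ is assumed to be nonempty.

A \emph{mixed voting rule} $\mix=[R_1,\dots,R_m]$ is run with rule budgets $B_1\le\dots\le B_m\le B$. The first rule starts from a given, possibly empty, set of projects, and every later rule starts from the output of its predecessor. Rule $R_j$ returns a superset of its input that costs at most $B_j$. The output of $R_m$ is the outcome of $\mix$.

\paragraph{Greedy Rule.}
As long as some unselected project fits into its rule budget, Greedy adds such a project with the most supporters.

\paragraph{Method of Equal Shares.}
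MES starts from a set of already selected projects and a budget $b_i\ge 0$ for each voter. Let $r_i$ be what remains of $b_i$ at the start of a round. For each unselected project $q$, let $\rho(q)$ be the least $\rho\geq 0$ with
\[
\sum_{i\in N_q}\min\{r_i,\rho\, c(q)\}\ge c(q),
\]
and let $\rho(q)=\infty$ if there is none. If no unselected project has finite $\rho(q)$, then MES stops. Otherwise it selects a project $q$ minimizing $\rho(q)$, with ties broken arbitrarily, and each $i\in N_q$ pays $\min\{r_i,\rho(q)c(q)\}$. By continuity, these payments add up to exactly $c(q)$.

\begin{definition}\label{def:ejr}
Let $\alpha\ge0$. A set $P^*\subseteq P$ satisfies \emph{$\alpha$-budget EJR+ up to any project} if, whenever the members of a nonempty group $N'\subseteq N$ all approve a project $p\notin P^*$, some $i\in N'$ has
\[
c(A_i\cap P^*)+c(p)>|N'|\,\frac{\alpha B}{n}.
\]
\end{definition}

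If a set satisfies this axiom, then so does every superset.

\section{The Method of Equal Shares with Pre-Selected Projects}\label{sec:mes}

Suppose that MES occurs in a mixed rule, where it receives a rule budget $\BM$ and a set $P_0$ of \emph{pre-selected} projects with $c(P_0)\le\BM$. Its \emph{available budget share} is $\alpha=(\BM-c(P_0))/B$. The voter budgets $b_i$ are set by the following pre-allocation method.

\begin{method}[\VB; \citealp{BBU26}]\label{method:vb}
The \emph{value} of a project $p$ is $v(p)=|N_p|$. Let $U(p)=\{q\in P_0: v(q)\ge v(p)\}$, and define the \emph{threshold value}
\[
v^*=\max\{v(p): p\in P\setminus P_0 \text{ and } c(U(p))+c(p)\le\BM\},
\]
with $v^*=0$ if no project qualifies. The method has two stages.
\begin{enumerate}
\item[(1)] For each $q\in P_0$, every supporter of $q$ pays $c(q)/\max\{v(q),v^*\}$. Let $\pi_i$ be the total paid by voter $i$.
\item[(2)] The \emph{rebalancing step} chooses budgets $b_i\ge0$ with $\sum_{i\in N}b_i=\BM-c(P_0)$ so as to maximize $\min_{i\in N}(\pi_i+b_i)$. \hfill$\diamond$
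\end{enumerate}
\end{method}

Note that the payments for a project $q\in P_0$ add up to at most $c(q)$. We write $\MESVB$ for MES started from $P_0$ with these budgets. By the choice of $\sum_i b_i$, every project that the voters can pay for also fits into $\BM$.

We call $\pi_i+b_i$ the \emph{endowment} of voter $i$. What she has \emph{left after paying for} a set $Q$ of selected projects is her endowment minus her payments for $Q$. If $Q$ is the set of all projects selected before some round of MES, including $P_0$, then this amount is $r_i$.

\begin{definition}\label{def:share}
The \emph{minimum voter budget share} is $\aVB=\frac nB\min_{i\in N}(\pi_i+b_i)$.
\end{definition}

We have $\aVB\ge\alpha$, because the rebalancing step could choose $b_i=\alpha B/n$ for all $i$.

\begin{example}\label{ex:instance}
Let $n=24$ and $B=\BM=144$, with the following projects.
\begin{center}
\begin{tabular}{lcccc}
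\toprule
Project & $q_0$ & $q_1$ & $q_2$ & $p_1,\ p_2$\\
\midrule
Cost & $1$ & $65$ & $67$ & $2$ each\\
Supporters & $\{1\}$ & $\{1\}\cup\{13,\dots,24\}$ & $\{2,\dots,13\}$ & $\{1,\dots,12\}$\\
\bottomrule
\end{tabular}
\end{center}
For $P_0=\{q_0\}$ the threshold value is $v^*=v(q_1)=13$, so voter~1 pays only $1/13$ for $q_0$. Rebalancing gives every voter the endowment $(143+1/13)/24=155/26$. Hence $\aVB=155/156$, while $\alpha=143/144$. \hfill$\diamond$
\end{example}

\section{Proportionality for Value-Based MES}\label{sec:proportionality}

We now prove the main theorem of \citet{BBU26}.

\begin{theorem}\label{thm:main}
If a mixed voting rule $\mix$ contains $\MESVB$ with minimum voter budget share $\aVB$, then the outcome of $\mix$ satisfies $\aVB$-budget EJR+ up to any project.
\end{theorem}

\begin{proof}
Later rules only add projects, so it suffices to consider the output $P^*$ of $\MESVB$. Suppose that a group $N'$ of $s$ voters and a project $p\notin P^*$ with $N'\subseteq N_p$ violate the axiom. Every endowment is at least $\aVB B/n$, so
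\begin{equation}\label{eq:violation}
\frac{c(A_i\cap P^*)}{s}+\frac{c(p)}{s}\le\pi_i+b_i\qquad\text{for all } i\in N'.
\end{equation}
Call a project $q\in P^*$ \emph{cheap} if nobody pays more than $c(q)/s$ for it. Voters pay only for projects they approve, so \eqref{eq:violation} gives:
\begin{equation}\tag{$*$}\label{eq:reserve}
\text{after paying for any set of cheap projects, each voter in $N'$ has at least $c(p)/s$ left.}
\end{equation}

The projects in $U(p)$ are cheap, since each has at least $v(p)\ge s$ supporters. After paying for them, the voters in $N'$ together have at least $c(p)$ left, by \eqref{eq:reserve}. All that is left to any voter is her payments for $P_0\setminus U(p)$ and her budget $b_i$. Hence
\begin{equation}\label{eq:fits}
c(p)\le c(P_0\setminus U(p))+\sum_{i\in N}b_i=\BM-c(U(p)).
\end{equation}
The definition of $v^*$ now gives $v^*\ge v(p)\ge s$, so all projects in $P_0$ are cheap.

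Consider a round of MES at whose start all selected projects are cheap, as they are in the first round. By \eqref{eq:reserve}, each voter in $N'$ can pay $c(p)/s$ for $p$, so $\rho(p)\le1/s$. Thus MES selects a project $q$ with $\rho(q)\le 1/s$, and this project is cheap too. By induction MES never stops, which is impossible because $P$ is finite.
\end{proof}

The cap $c(q)/v^*$ on the payments is used only to pass from $U(p)$ to all of $P_0$, but it cannot be dropped. The \ES{} method is Method~\ref{method:vb} with $v^*$ replaced by $0$; we write $\MESES$ and $\aES$ for the resulting rule and share. \emph{EJR+ up to any two projects} is the weakening of Definition~\ref{def:ejr} in which $p$ is replaced by a pair of commonly approved unselected projects, and $c(p)$ by their total cost.

\begin{proposition}\label{prop:equal_split}
The outcome of $[\mathrm{Greedy},\MESES]$ can violate $\aES$-budget EJR+ up to any two projects, regardless of tie-breaking.
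\end{proposition}

This contradicts the guarantee stated for \ES{} in Section~5 of \citet{BBU26}. The argument given there bounds how much the group overpays in total, whereas $\rho(p)\le1/s$ requires each member to retain her own share. Their results for \VB{} do not depend on that guarantee.

\section{Extensions}\label{sec:extensions}

We first record what the proof gives for other pre-allocations, and then turn to other satisfaction functions.

\subsection{Other Payments and Budgets}

\begin{corollary}\label{cor:general}
Let each supporter of each $q\in P_0$ pay any amount between $0$ and $c(q)/\max\{v(q),v^*\}$, and let $b_i\ge0$ be any budgets with sum $\BM-c(P_0)$. Let $P^*$ be the resulting output of MES. Then, whenever the members of a nonempty group $N'$ all approve a project $p\notin P^*$, some $i\in N'$ has
\[
c(A_i\cap P^*)+c(p)>|N'|\,(\pi_i+b_i).
\]
\end{corollary}

\begin{proof}
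If the conclusion fails, then \eqref{eq:violation} holds. From there on, the proof of Theorem~\ref{thm:main} uses only the stated properties of the payments and budgets.
\end{proof}

Zero payments and equal budgets give $\alpha$-budget EJR+ up to any project. This is the guarantee for the \textsc{Null} method, which \citet{BBU26} prove separately and then reuse for their main theorem. Moreover, we never used $\BM\le B$. The result therefore also holds when $\BM$ is artificially increased, provided that $v^*$ is computed for the increased budget.

\subsection{General Satisfaction Functions}

Now let voter $i$ have an arbitrary satisfaction $\mu_i(q)\ge0$ for each project $q$, with $q\in A_i$ exactly when $\mu_i(q)>0$. For a group $N'$, put $v_{N'}(q)=\sum_{i\in N'}\mu_i(q)/c(q)$, and define the value of $q$ as $v(q)=v_N(q)$. The set $U(p)$, the threshold $v^*$, and the rebalancing step are as before. Voter~$i$ pays $\mu_i(q)/\max\{v(q),v^*\}$ for $q\in P_0$, so these payments still add up to at most $c(q)$. In MES, the term $\min\{r_i,\rho\,c(q)\}$ becomes $\min\{r_i,\rho\,\mu_i(q)\}$. The following is the axiom of \citet{Skow26} with a budget parameter, written in terms of values.

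\begin{definition}\label{def:strong}
A set $P^*\subseteq P$ satisfies \emph{$\alpha$-budget Strong EJR+ up to any project} if, for each $p\notin P^*$ and each group $N'$ with $v_{N'}(p)>0$, some $i\in N'$ has
\[
\sum_{q\in P^*\cup\{p\}}\frac{\mu_i(q)}{\max\{v_{N'}(q),v_{N'}(p)\}}>\frac{\alpha B}{n}.
\]
\end{definition}

\begin{theorem}\label{thm:strong}
For arbitrary additive satisfaction functions, if a mixed voting rule $\mix$ contains $\MESVB$ with minimum voter budget share $\aVB$, then the outcome of $\mix$ satisfies $\aVB$-budget Strong EJR+ up to any project.
\end{theorem}

\citet[Section~7.2]{BBU26} prove this, again with two cases, under the assumption that all supporters of a project derive the same satisfaction from it. \citet{Skow26} proves the case $P_0=\emptyset$ without that assumption. Theorem~\ref{thm:strong} contains both results.

\section{Conclusion}

The guarantee for \VB{} pre-allocation follows from one fact: an underrepresented group that pays only low prices keeps enough money for the project it is missing. This forces a low cap on the payments for pre-selected projects, and it prevents MES from either raising its price or stopping. The rebalancing step plays no part in the argument and serves only to make the resulting bound as large as possible. In view of Proposition~\ref{prop:equal_split}, it would be interesting to know which guarantee, if any, uncapped payments provide after Greedy.

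\appendix

\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:equal_split}]
Take the instance of Example~\ref{ex:instance}, with nothing selected initially and with rule budgets $B_1=1$ and $B_2=144$. Greedy selects $q_0$, the only project that fits. \ES{} charges voter~1 its full cost, so $b_1=5$ and $b_i=6$ for $i\ne1$. All endowments equal $6$, and $\aES=1$.

In the first round of MES we have $\rho(q_1)=1/13$. Every other unselected project has $12$ supporters and hence $\rho\ge1/12$. So $q_1$ is selected, and its supporters pay $5$ each. Voter~1 now has nothing, voters $2,\dots,12$ have $6$ each, and the others have $1$ each. In the second round, $\rho(q_2)=6/67<1/11=\rho(p_1)=\rho(p_2)$, so $q_2$ is selected. Voters $1,\dots,12$ then have no money, and MES stops with $\{q_0,q_1,q_2\}$.

Each voter in $N'=\{1,\dots,12\}$ approves $p_1$ and $p_2$ and has satisfaction $66$ or $67$. Adding both projects would raise this to at most $71$, which is less than $|N'|\aES B/n=72$.
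\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The axiom is preserved when projects are added, so it suffices to consider the output $P^*$ of $\MESVB$. Suppose that $p$ and $N'$ violate it, and put $w(q)=\max\{v_{N'}(q),v_{N'}(p)\}>0$. Then
\[
\sum_{q\in P^*\cup\{p\}}\frac{\mu_i(q)}{w(q)}\le\pi_i+b_i\qquad\text{for all } i\in N'.
\]
Call $q\in P^*$ \emph{cheap} if each $i\in N'$ pays at most $\mu_i(q)/w(q)$ for it. The inequality gives the analogue of \eqref{eq:reserve}:
\begin{equation}\tag{$**$}\label{eq:reserve2}
\parbox{0.82\textwidth}{if $Q$ is a set of cheap projects and $q\in(P^*\cup\{p\})\setminus Q$, then after paying for $Q$, each $i\in N'$ has at least $\mu_i(q)/w(q)$ left.}
\end{equation}
If $w(q)=v_{N'}(q)$, and in particular if $q=p$, these amounts add up to $c(q)$ over $N'$.

Each $q\in U(p)$ is cheap, because $v(q)\ge v_{N'}(q)$ and $v(q)\ge v(p)\ge v_{N'}(p)$. By \eqref{eq:reserve2}, the group has at least $c(p)$ left after paying for $U(p)$. So \eqref{eq:fits} holds as before, and $v^*\ge v(p)\ge v_{N'}(p)$. Hence $\max\{v(q),v^*\}\ge w(q)$ for all $q\in P_0$, and all projects in $P_0$ are cheap.

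The rest is the induction of \citet{Skow26}. Consider a round of MES at whose start all selected projects are cheap. By \eqref{eq:reserve2} we have $\rho(p)\le1/v_{N'}(p)$, so MES selects some $q\in P^*$ with $\rho(q)\le1/v_{N'}(p)$. If $v_{N'}(q)>v_{N'}(p)$, then \eqref{eq:reserve2} applied to $q$ also gives $\rho(q)\le1/v_{N'}(q)$. In both cases $\rho(q)\le1/w(q)$, so $q$ is cheap. By induction MES never stops, a contradiction.
\end{proof}

\end{document}
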